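\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{FF}}
\newcommand{\dF}{d_{\mathcal{FF}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An elementary proof of stability in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamenst\"adt and Hensel proved that a thick coarse geodesic in Outer space is
strongly Morse if and only if its shadow in the free factor graph is a
quasi-geodesic. We give a short proof based on bounded cancellation and
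connectivity of a Whitehead graph. It does not even use hyperbolicity of the
free factor graph. We also recover their description of the convex cocompact
subgroups of $\Out(F_n)$ and of their limit sets.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-geodesic is \emph{stable} if all quasi-geodesics of a given quality with
endpoints on it remain at bounded distance from it. In Teichm\"uller space this
property can be read off from the curve graph \cite{H10}. Hamenst\"adt and Hensel
\cite{HH18} showed that in Outer space it can be read off from the free factor
graph. The purpose of this note is to give an elementary proof of their result.

Fix $n\geq 3$. We write $cv_0(F_n)$ for Outer space, normalized to volume one, and
${\rm Thick}_\epsilon(F_n)$ for the set of points without loops shorter than
$\epsilon$. Let $d_L$ be the one-sided Lipschitz metric, and put
$d(X,Y)=d_L(X,Y)+d_L(Y,X)$. The vertices of the \emph{free factor graph} $\FF$ are
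the conjugacy classes of nontrivial proper free factors of $F_n$, and its edges
record inclusion. The \emph{shadow} $\Upsilon(X)\in\FF$ of $X\in cv_0(F_n)$ is the
factor generated by some primitive element of length at most two on $X$.

A map $\gamma$ defined on an interval is a \emph{$K$-quasi-geodesic} for a possibly
asymmetric metric if for all $s<t$, the distance from $\gamma(s)$ to $\gamma(t)$
lies between $(t-s)/K-K$ and $K(t-s)+K$. It is a \emph{$c$-coarse geodesic} if
$d(\gamma(s),\gamma(t))$ always differs from $|t-s|$ by at most $c$. Continuity is
not required.

\begin{defi}
A path $\gamma$ in $cv_0(F_n)$ is \emph{strongly Morse}, with gauge $M(\cdot)$, if
each $K$-quasi-geodesic for $d_L$ or for $d$ whose endpoints lie on $\gamma$ stays
within $d$-distance $M(K)$ of $\gamma$.
\end{defi}

\begin{theorem}\label{main}
For a $K_0$-quasi-geodesic $\gamma:J\to{\rm Thick}_\epsilon(F_n)$ with respect to
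$d$, the following conditions are equivalent.
\begin{enumerate}
\item $\Upsilon\circ\gamma$ is a quasi-geodesic in $\FF$.
\item $\gamma$ is strongly Morse.
\end{enumerate}
\end{theorem}

The equivalence is quantitative. If $\Upsilon\circ\gamma$ is an
$L$-quasi-geodesic, then the gauge depends only on $n,K_0,L$, and thickness need
not be assumed. Conversely, $L$ depends only on $n,K_0,\epsilon$ and the gauge.
For coarse geodesics this is Theorem~1 of \cite{HH18}.

In analogy with the mapping class group \cite{FaM02}, a finitely generated subgroup
of $\Out(F_n)$ is called \emph{convex cocompact} if its orbit maps to $\FF$ are
quasi-isometric embeddings. Let
$\overline{{\rm CV}(F_n)}={\rm CV}(F_n)\cup\partial{\rm CV}(F_n)$ be the closure of
Outer space among projective length functions. We also reprove the second main
result of \cite{HH18}.

\begin{theorem}\label{cc}
For a finitely generated group $\Gamma<\Out(F_n)$ and $T\in cv_0(F_n)$, the
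following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is convex cocompact.
\item Any two points of $\Gamma T$ are joined by a strongly Morse $c$-coarse
geodesic in a bounded neighborhood of $\Gamma T$, with constants and gauge
independent of the points.
\end{enumerate}
In this case $\Gamma$ is hyperbolic, and $\partial\Gamma$ is equivariantly
homeomorphic to the set $\Lambda(\Gamma)\subset\partial{\rm CV}(F_n)$ of
accumulation points of $\Gamma T$.
\end{theorem}

The proof in \cite{HH18} relies on currents and lines of minima \cite{H14}, on the
description of $\partial\FF$ by arational trees \cite{BR15,H12}, and on the ergodic
theory of folding paths \cite{NPR14}. Dowdall and Taylor proved independently that
geodesics fellow travel a quasi-geodesic satisfying condition (1) of
Theorem~\ref{main} \cite[Theorem 4.1]{DT18}. They also showed that strongly
contracting geodesics satisfy (1) \cite{DT19}. Their stability theorem rests on the
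hyperbolicity of $\FF$ and on the analysis of illegal turns by Bestvina and Feighn
\cite{BF14}. We use none of these results for Theorem~\ref{main}, only the basic
facts (A)--(E) below. For Theorem~\ref{cc}, hyperbolicity of $\FF$ enters once, to
see that $\Gamma$ is hyperbolic.

Both implications come from one construction. Given a tree $Z$ and a proper free
factor $A$, we \emph{unfold} $Z$ to a tree $H$ of any larger volume without changing
the lengths of elements of $A$. Suppose that $A$ carries a long legal segment of a
folding path ending at $Z$, and that this segment has a connected Whitehead graph.
Then some point of the path is at bounded one-sided distance from $H$. If $H$ is
thick, it follows that \emph{every} element of $A$ grows at the maximal rate along
the rest of the path. Each of the conditions in Theorem~\ref{main} supplies the
required connectivity and thickness, and maximal growth gives back both conditions.

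Several ingredients have antecedents. The function $\iota$ in
Proposition~\ref{index} is a discrete version of the left projection of \cite{BF14},
where Lipschitz and contraction properties are established for all folding paths.
Counting legal segments against the crossings of a long edge is an idea of
Algom-Kfir \cite{AK11}, see also \cite[Proposition 7.2]{BF14}. Connected Whitehead
graphs and bounded cancellation are the basic tools of \cite{BFH97}. Stability is
deduced from a form of recurrence as in \cite{DMS10,ADT17}. Finally,
Lemma~\ref{cauchy} is in the spirit of Masur's criterion \cite{M92} and takes the
place of \cite{NPR14}.

\smallskip
\noindent{\bf Organization:}
Section~\ref{tools} lists the facts we quote and introduces unfoldings.
Section~\ref{folding} contains the estimates along a folding path.
Theorem~\ref{main} is proved in Section~\ref{morse}, and Theorem~\ref{cc} in
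Section~\ref{groups}.

\section{Geometric tools}\label{tools}

The letter $C$ denotes positive constants which may change from one occurrence to
the next. They depend on $n$ and on the parameters indicated.

\subsection{The Lipschitz metric}

By a \emph{tree} we mean a simplicial metric tree $X$ with a free minimal isometric
action of $F_n$ and no vertices of valence two. The graph $X/F_n$ has at most $2n-2$
vertices and $3n-3$ edges. Its volume is denoted by $\vol X$, and $\ell_X$ is the
translation length function. We have
\[
\Lip(X,Y)=\sup_{\alpha\neq1}\frac{\ell_Y(\alpha)}{\ell_X(\alpha)},\qquad
d_L(X,Y)=\log\Big(\Lip(X,Y)\frac{\vol X}{\vol Y}\Big).
\]
Call $X$ \emph{$\epsilon$-thick} if $\ell_X(\alpha)\geq\epsilon\vol X$ for all
$\alpha\neq1$. Thus $d_L$, $d$, thickness and shadows are insensitive to scaling. We
abbreviate the distance between the shadows of $X$ and $Y$ by $\dF(X,Y)$. The
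following facts are standard.

\begin{enumerate}
\item[(A)] \cite{FM11} There is an equivariant map $X\to Y$, linear on edges, with
Lipschitz constant $\Lip(X,Y)$. The supremum is attained by a primitive element
which crosses each edge of $X/F_n$ at most twice. We call it a \emph{witness} for
$(X,Y)$.

\item[(B)] \cite[Lemma 3.1]{BFH97} If $\phi:X\to Y$ is equivariant, $1$-Lipschitz and
linear on edges, then $\phi([x,y])$ lies within distance $\vol X$ of
$[\phi x,\phi y]$.

\item[(C)] \cite{HM07,AB12} On $\epsilon$-thick trees, $d\leq C(\epsilon)d_L$. Note
that if $Y$ is $\epsilon$-thick and $d_L(X,Y)\leq r$, then $X$ is
$e^{-r}\epsilon$-thick, and so $d(X,Y)\leq C(r,\epsilon)$.

\item[(D)] \cite[Lemma 3.3]{BF14} If a proper free factor $A$ contains some
$\alpha\neq1$ with $\ell_X(\alpha)\leq V\vol X$, then its distance to $\Upsilon(X)$
is at most $C(V)$.

\item[(E)] \cite{FM11}, \cite[Propositions 2.2 and 2.5]{BF14} Any tree $X$ is joined
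to any tree $Z$ by a $d_L$-geodesic which first changes the edge lengths of $X$ and
then follows a \emph{folding path} $(G_u)_{0\leq u\leq b}$. After scaling, $G_b=Z$
and $\vol G_u=e^{-u}$. For $u\leq v$ we have $\Lip(G_u,G_v)=1$, and there are
equivariant maps $G_u\to G_v$, compatible with composition and isometric on each
edge.
\end{enumerate}

We refer to $(G_u)$ as the folding path from $X$ to $Z$. If $X$ is $\epsilon$-thick,
then $d_L(X,G_0)\leq\log(2/\epsilon)$ by (A).

We need two more observations. In an $\epsilon$-thick graph, any $2n$ consecutive
edges of an immersed path contain a loop. Hence if $X$ is $\epsilon$-thick, then
\begin{equation}\label{edges}
\text{the loop $\alpha$ in $X/F_n$ crosses at most }
\frac{2n\,\ell_X(\alpha)}{\epsilon\vol X}\text{ edges.}
\end{equation}
Next, suppose that an $\alpha$-invariant path in a tree consists of $k$ segments per
period. Projecting to the axis of $\alpha$, we see that the axis can be cut
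periodically into at most $k$ pieces per period, each contained in one of the
segments. We refer to this as \emph{tightening}.

\subsection{Filling}

A basis of $F_n$ is \emph{short} for a tree $Y$ if there is a point of $Y$ which each
basis element moves by at most $6\vol Y$.

\begin{definition}
A tree $X$ \emph{fills} $Y$ if no $\alpha\neq 1$ with $\ell_X(\alpha)\leq5\vol X$ lies
in the subgroup generated by a proper subset of a short basis for $Y$.
\end{definition}

By (D) we can fix a constant $P=P(n)\geq 1$ with the following properties.
\begin{enumerate}
\item[(P1)] If $d_L(X,Y)\leq1$, then $\dF(X,Y)\leq P$. Hence $\dF\leq P(d_L+1)$.
\item[(P2)] If $\dF(X,Y)>P$, then $X$ fills $Y$, and $X$ is $e^{-d_L(X,Y)}$-thick.
\end{enumerate}
For the last assertion, note that otherwise a shortest loop of $X/F_n$, which is
primitive, would have length at most one in both normalized trees.

\subsection{Unfoldings}

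For a proper free factor $A$, let $Z_A$ be the minimal $A$-invariant subtree of $Z$.
Each segment in $Z_A$ lies on the axis of an element of $A$.

\begin{definition}
An \emph{$A$-unfolding} of $Z$ is a tree $H$ such that $\ell_H\geq\ell_Z$, with
equality on $A$.
\end{definition}

\begin{lemma}\label{unfold}
Let $a_1,\dots,a_n$ be a basis and $A=\langle a_1,\dots,a_j\rangle$, $1\leq j<n$.
\begin{enumerate}
\item If each $a_i$ moves $z\in Z$ by at most $r$, then $Z$ has an $A$-unfolding $H$
with $r\leq\vol H\leq nr$ in which each $a_i$ moves a common point by at most $r$.
\item If $H$ is an $A$-unfolding of $Z$ and $\vol Z\leq V\leq\vol H$, then there is
an $A$-unfolding $H'$ of volume $V$ with $d_L(H,H')=\log(\vol H/V)$.
\end{enumerate}
In particular, there are $A$-unfoldings of every volume $V\geq\vol Z$.
\end{lemma}

\begin{proof}
The quotient by $A$ of the convex hull of $Az$ has volume at most $jr$. At the image
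of $z$, attach loops of length $r$ marked by $a_{j+1},\dots,a_n$. The universal cover
$H$ of this graph has an equivariant $1$-Lipschitz map to $Z$ which is the identity
on the hull. This proves (1).

For (2), take the point $H'$ on a geodesic from $H$ to $Z$ with
$d_L(H',Z)=\log(V/\vol Z)$, and scale it to volume $V$. Then
$\Lip(H,H')=\Lip(H',Z)=1$, so $\ell_H\geq\ell_{H'}\geq\ell_Z$.
\end{proof}

\section{Folding paths and free factors}\label{folding}

Throughout this section we fix a folding path $(G_u)_{0\leq u\leq b}$ ending at $Z$.
We first compare it with the unfoldings of $Z$, and then use it to construct a
projection from $\FF$ to the integers.

\begin{definition}
An \emph{$s$-segment} is a segment of length $5e^{-s}$ in $Z$ which is the isometric
image of a segment in $G_s$. A proper free factor $A$ \emph{carries} $s$ if $Z_A$
contains an $s$-segment. The time $s$ is \emph{$B$-tight}, for $B\geq1$, if $G_s$ is
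$1/B$-thick and
\[
\ell_{G_s}(\alpha)\leq B\,\ell_Z(\alpha)\quad\text{for all }\alpha\in A,
\text{ whenever $A$ carries $s$.}
\]
\end{definition}

A factor which carries $s$ also carries all later times.

\subsection{Comparison with unfoldings}

Given a maximal tree $\Delta$ in $G_u/F_n$, call the $n$ edges outside $\Delta$, and
their lifts, \emph{petals}. A segment in $G_u$ has a \emph{Whitehead graph}. Its
vertices are the $2n$ ends of petals. Any two consecutive petals entirely contained
in the segment contribute an edge, which joins the two ends facing each other.

\begin{lemma}\label{whitehead}
Suppose that $s\leq u$ and that $G_s$ fills $G_u$. Let $I\subset G_s$ be a segment of
length $5e^{-s}$ which maps isometrically to $G_u$. Then for every choice of
$\Delta$, the Whitehead graph of the image of $I$ is connected.
\end{lemma}

\begin{proof}
Shorten $I$ by at most $e^{-u}$ at each end, so that its image begins and ends with a
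full petal. What remains is longer than $2\vol G_s$, so it contains three points of
one $F_n$-orbit.

Suppose that the Whitehead graph is disconnected. Collapse $\Delta$ to obtain a rose.
Then blow up its vertex to a new edge, distributing the ends of the petals over the
two new vertices without separating a component of the Whitehead graph. The image of
$I$ is a path in the resulting graph which avoids the new edge. At two of our three
points, say $x$ and $\alpha x$, this path is in the same position. Thus
$\alpha\neq1$ is represented by a loop avoiding the new edge, and
$\ell_{G_s}(\alpha)\leq5\vol G_s$.

The petals define a basis which moves a point of $G_u$ by at most $2\vol G_u$. If the
new edge separates, then $\alpha$ is conjugate into the subgroup generated by the
petals on one side. Otherwise, use a petal joining the two vertices as a maximal
tree. This gives a basis consisting of words of length at most three in the old one,
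and a conjugate of $\alpha$ omits the generator belonging to the new edge. Both bases
are short for $G_u$, so $G_s$ does not fill $G_u$.
\end{proof}

For $N\geq1$, call $(s,u)$ an \emph{$N$-pair} if $s\leq u\leq s+N$, if $G_s$ fills
$G_u$, and if $G_u$ is $e^{-N}$-thick. Then $G_s$ is $e^{-2N}$-thick. Put
\[
\theta=\frac{e^{-N}}{9n},\qquad V(u)=\max\{\theta e^{-u},e^{-b}\}.
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{key}
Let $(s,u)$ be an $N$-pair, let $A$ carry $s$, and let $H$ be an $A$-unfolding of $Z$
of volume $V(u)$. Then $d_L(G_s,H)\leq C(N)$. If moreover $H$ is $\eta$-thick, then
$\ell_{G_s}\leq C(N,\eta)\ell_Z$ on $A$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and (C), because the volumes of $G_s$ and
$H$ are comparable and $\ell_H=\ell_Z$ on $A$. If $V(u)=e^{-b}$, then $H=Z$ and
$b-s\leq C(N)$. So assume that $\vol H=\theta e^{-u}$.

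By thickness, the edges of $G_u/F_n$ which are shorter than $3\vol H$ form a forest.
Extend it to a maximal tree $\Delta$. Then all petals have length at least $3\vol H$.
Let $\phi:H\to Z$ be a $1$-Lipschitz map as in (A). It is onto since $Z$ is minimal.

A petal $e\subset G_u$ maps isometrically onto a segment $[z_-,z_+]\subset Z$. Let
$Z_\pm$ be the subtree of points whose projection to this segment is $z_\pm$. By (B),
the closed convex hull of $\phi^{-1}(Z_\pm)$ is mapped to within distance $\vol H$ of
$Z_\pm$. These two hulls are therefore disjoint. Let $m(e)\in H$ be the midpoint of
the shortest segment joining them. The assignment $e\mapsto m(e)$ is equivariant, and
\emph{any segment in $H$ whose image contains $[z_-,z_+]$ passes through $m(e)$.}

By assumption, some segment $I\subset G_s$ of length $5e^{-s}$ maps isometrically
into the axis in $Z$ of some $a\in A$. As $\ell_H(a)=\ell_Z(a)$, the map $\phi$ is
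isometric on the axis of $a$. So the image of $I$ in $Z$ is also the image of a
segment of length $5e^{-s}$ in $H$. That segment contains $m(e)$ for every petal $e$
in the image of $I$ in $G_u$. By Lemma~\ref{whitehead} and equivariance, we conclude
that
\[
\dist(m(e),m(e'))\leq 2n\cdot5e^{-s}
\]
for \emph{any} two petals $e,e'$ attached to the same lift of $\Delta$.

Now let $\alpha\neq1$ be arbitrary. Its axis in $G_u$ crosses at most
$\ell_{G_u}(\alpha)/(3\theta e^{-u})$ petals per period. Joining the corresponding
points $m(e)$ yields an $\alpha$-invariant path in $H$, and hence
\[
\ell_H(\alpha)\leq\frac{10n}{3\theta}\,e^{u-s}\,\ell_{G_u}(\alpha)
\leq C(N)\,\ell_{G_s}(\alpha).
\]
Since $\vol G_s\leq C(N)\vol H$, this bounds $d_L(G_s,H)$.
\end{proof}

\subsection{A projection}

Put $D=\log(20nB^2)$, and let $s_1<\dots<s_m$ be $B$-tight times with
$s_{i+1}-s_i\geq D$. Let $\iota(A)$ be the number of these times which are not carried
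by $A$. Thus $A$ carries $s_i$ if and only if $i>\iota(A)$. For a tree $X$ write
$\iota(X)=\iota(\Upsilon(X))$.

\begin{proposition}\label{index}
There is a constant $C=C(B)$ such that the following holds.
\begin{enumerate}
\item The function $\iota$ is $1$-Lipschitz on the vertices of $\FF$.
\item $\iota(G_0)\leq C$ and $\iota(Z)\geq m-1$.
\item If $\iota(Y)+C\leq i\leq\iota(X)-C$, then $d_L(Y,G_{s_i})\leq d_L(Y,X)+C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $i<m$, that $A$ carries $s=s_i$, and that $1\neq\beta\in A$. We claim
that the axis of $\beta$ in $Z$ contains at least
\begin{equation}\label{count}
e^{s}\ell_{G_s}(\beta)/(10B)
\end{equation}
non-overlapping $s_{i+1}$-segments per period. Indeed, by \eqref{edges} and
tightening, a period consists of at most $2nBe^s\ell_{G_s}(\beta)$ pieces, each
contained in the image of an edge of $G_s$. These pieces lift isometrically to
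$G_{s_{i+1}}$. Cut as many $s_{i+1}$-segments as possible from each piece. The total
length left over is at most
$10nBe^{-D}\ell_{G_s}(\beta)=\ell_{G_s}(\beta)/(2B)$, whereas
$\ell_Z(\beta)\geq\ell_{G_s}(\beta)/B$ by tightness. The claim follows.

(1) Let $A'<A$. Every time carried by $A'$ is carried by $A$. By the claim, if $A$
carries $s_i$ and $i<m$, then $A'$ carries $s_{i+1}$. So
$\iota(A)\leq\iota(A')\leq\iota(A)+1$.

(2) The axis of a witness for $(G_0,Z)$ maps isometrically to $Z$. The factor
generated by the witness therefore carries all times, and by (D) it is at bounded
distance from $\Upsilon(G_0)$. If $\Upsilon(Z)=\langle\alpha\rangle$ carries $s_i$,
then $e^{-s_i}/B\leq\ell_{G_{s_i}}(\alpha)\leq2Be^{-b}$. This gives $s_i>b-D$, so
$i=m$.

(3) Scale $X$ and $Y$ to volume one. Put $s=s_i$, and let $\beta$ be a witness for
$(Y,G_s)$. Choose an edge of $X/F_n$ of length at least $1/(3n)$, and let $k$ be the
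number of times $\beta$ crosses it. Collapsing all other edges gives the Bass--Serre
tree $S$ of a free splitting. The stabilizer $A_x$ of a vertex $x\in S$ is a proper
free factor. It contains an element $\alpha_x$ represented by an embedded loop in
$X/F_n$.

For each edge $e=[x,y]$ of $S$ choose, equivariantly, a free factor $A_e$ of rank two
which meets $A_x$ and $A_y$ nontrivially. Namely, take
$\langle\alpha_x,\alpha_y\rangle$ if $F_n=A_x*A_y$, and take
$\langle\alpha_x,a\rangle$ if $F_n=A_x*\langle a\rangle$ and $y=ax$. This factor is
proper since $n\geq3$. By (D), all $A_x$ and $A_e$ are at bounded distance from
$\Upsilon(X)$, and $\langle\beta\rangle$ is at bounded distance from $\Upsilon(Y)$. So
if $C$ is large, (1) shows that $\langle\beta\rangle$ carries $s_i$, that $i<m$, and
that none of the $A_x,A_e$ carries $s_{i+1}$. In particular, the claim shows that
$\beta$ fixes no vertex of $S$.

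The subtree $Z_{A_e}$ meets both $Z_{A_x}$ and $Z_{A_y}$. Following the axis of
$\beta$ in $S$, we obtain a $\beta$-invariant path in $Z$ with $2k$ segments per
period, each contained in one of these subtrees. Tightening cuts the axis of $\beta$
in $Z$ at no more than $2k$ points per period, and every $s_{i+1}$-segment on the axis
has a cut point in its interior. Hence $2k$ is at least the number \eqref{count}, and
\[
\ell_X(\beta)\geq\frac{k}{3n}\geq\frac{e^s\ell_{G_s}(\beta)}{60nB}
=\frac{e^{d_L(Y,G_s)}}{60nB}\,\ell_Y(\beta).\qedhere
\]
\end{proof}

\begin{corollary}\label{recur}
Let $Y_0,\dots,Y_q$ be trees with $d_L(Y_j,Y_{j+1})\leq K$, and let $r\geq1$ be an
integer. For all but at most
\[
C(B)(q/r+1)+\dF(Y_0,G_0)+\dF(Y_q,Z)
\]
of the indices $i\in\{1,\dots,m\}$, there is some $j$ with
$d_L(Y_j,G_{s_i})\leq rK+C(B)$.
\end{corollary}

\begin{proof}
Retain only $Y_0,Y_r,Y_{2r},\dots$ and $Y_q$. Discard $i$ if it is within $C(B)$ of
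the value of $\iota$ on a retained tree, or if it does not satisfy
$\iota(Y_0)<i\leq\iota(Y_q)$. Parts (1) and (2) of Proposition~\ref{index} bound the
number of discarded indices as stated. For any other $i$ there are consecutive
retained trees $Y,X$ with $\iota(Y)<i\leq\iota(X)$, and part (3) applies to them.
\end{proof}

\section{Strongly Morse quasi-geodesics}\label{morse}

We now show that each of the two conditions in Theorem~\ref{main} produces many tight
times, and we deduce the other condition from this. We begin with the Morse
condition.

\begin{lemma}\label{morsetight}
Let $\gamma\subset{\rm Thick}_\epsilon(F_n)$ be strongly Morse. There are $N$ and $B$,
depending only on $\epsilon$ and the gauge, such that on a folding path between two
points of $\gamma$, every time $s\leq b-N$ is $B$-tight.
\end{lemma}

\begin{proof}
All constants may depend on $\epsilon$ and the gauge. The folding path stays within
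distance $M(1)$ of $\gamma$, so it is uniformly thick. Call a tree $H$ an
\emph{$E$-detour} if
\[
d_L(X,H)+d_L(H,X')\leq d_L(X,X')+E
\]
for some points $X,X'$ of the folding path, in either order. Replacing $X,X'$ by
nearby points of $\gamma$ increases $E$ by at most $2M(1)$. The concatenation of
geodesics from the first of these points to $H$, and on to the second, is then a
$C(E)$-quasi-geodesic for $d_L$. Thus \emph{$E$-detours are $1/C(E)$-thick.}

Suppose that $s\leq u$ and that $G_s$ does not fill $G_u$. Let $X,X'$ be the
rescalings of $G_u,G_s$ to volume one, and put $\lambda=\Lip(X,X')$. There are a short
basis for $X$, a factor $A$ generated by a proper subset of it, and an element
$1\neq\alpha\in A$ with $\ell_{X'}(\alpha)\leq5$. The basis moves some point of $X'$ by
at most $6\lambda$. Let $H$ be the $A$-unfolding of $X'$ given by
Lemma~\ref{unfold}(1) for $r=6\lambda$, and let $W$ be the Cayley tree of the basis.
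Then
\[
d_L(W,X)\leq\log 6n,\qquad d_L(W,H)\leq\log n,\qquad
d_L(H,X')\leq d_L(X,X')+\log6n.
\]
Since $X$ is thick, (C) gives $d_L(X,W)\leq C$. So $H$ is a $C$-detour, and hence
uniformly thick. But $\ell_H(\alpha)\leq5$ and $\vol H\geq6\lambda$. Therefore
$\lambda\leq C$, and $u-s\leq C$ by (C).

It follows that for a suitable $N$, all pairs $(s,s+N)$ are $N$-pairs. Let $A$ carry
$s$, and let $H$ be an $A$-unfolding of $Z$ of volume $V(s+N)$. Then
$d_L(G_s,H)\leq C$ by Lemma~\ref{key}, and $d_L(H,Z)\leq b-s=d_L(G_s,Z)$. So $H$ is a
$C$-detour and is uniformly thick. By Lemma~\ref{key}, $s$ is $B$-tight for a uniform
$B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(1)$]
Consider the folding path from $\gamma(t)$ to $\gamma(t')$. By (C) and (E), its length
satisfies $b\geq|t-t'|/C-C$. By Lemma~\ref{morsetight} it has $m\geq(b-N)/D$ tight
times which are $D$ apart. Parts (1) and (2) of Proposition~\ref{index} give
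$\dF(G_0,G_b)\geq m-C$. Hence $\dF(\gamma(t),\gamma(t'))\geq|t-t'|/C-C$. The upper
bound follows from (P1).
\end{proof}

For the converse, progress in $\FF$ has to replace the Morse condition.

\begin{lemma}\label{progresstight}
For every $\kappa\in(0,1]$ there are $N'$ and $B$ such that on any folding path, every
interval $[p,p+N']$ with $\dF(G_p,G_{p+N'})\geq\kappa N'$ contains a $B$-tight time.
\end{lemma}

\begin{proof}
Put $N=6P/\kappa$ and $N'=kN$, where the integer $k$ will be chosen below. Divide
$[p,p+N']$ into $k$ intervals of length $N$. Call such an interval $[s,s+N]$
\emph{active} if $\dF(G_s,G_{s+N})>3P$. By (P1), an active interval contains a time $u$
with $P<\dF(G_s,G_u)\leq2P$. Then $\dF(G_u,G_{s+N})>P$, and (P2) shows that $(s,u)$ is
an $N$-pair.

The shadow moves by at least $6Pk$ in total, and the inactive intervals contribute at
most $3Pk$. So active intervals exist. Let $(s,u)$ and $(s',u')$, with $u\leq u'$, be
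the pairs obtained from the first and the last one. Then $\dF(G_s,G_{s'+N})\geq3Pk$.

Let $A$ carry $s$, and hence $s'$. By Lemma~\ref{unfold} there are $A$-unfoldings
$H,H'$ of $Z$, of volumes $V(u),V(u')$, with $d_L(H,H')\leq u'-u\leq N'$.
Lemma~\ref{key} bounds both $d_L(G_s,H)$ and $d_L(G_{s'},H')$ by $C(N)$, and so
\[
\dF(H,H')\geq3Pk-C(N).
\]
Choose $k$ so that the right hand side exceeds $P$. Then $H$ is $e^{-N'}$-thick by
(P2). By Lemma~\ref{key}, $s$ is $B$-tight for some $B=B(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$]
Let $\Upsilon\circ\gamma$ be an $L$-quasi-geodesic, and let $\sigma$ be a
$K$-quasi-geodesic for $d_L$ or $d$ with endpoints on $\gamma$. We may assume that
$K\geq K_0$. Constants may depend on $K_0,L,K$. For either metric and all $x<y$ we have
\begin{equation}\label{sigma}
d_L(\sigma(x),\sigma(y))\leq K(y-x)+K,\qquad
d(\sigma(x),\sigma(y))\geq(y-x)/K-K.
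\end{equation}

Put $l=L(P+L+1)$. If $J$ has length at most $2l$, then $\gamma$ has bounded diameter,
and the domain of $\sigma$ has bounded length. Each point of $\sigma$ then lies on a
closed chain of bounded $d_L$-length through the endpoints of $\sigma$, and we are
done. Otherwise, for each $t\in J$ there is $t'=t\pm l\in J$. Since
$\dF(\gamma(t),\gamma(t'))>P$, property (P2) shows that $\gamma$ is $1/C$-thick. This is
the only thickness bound we use.

\emph{Tight times.} Consider the folding path from $\gamma(t)$ to $\gamma(t')$, for any
$t,t'\in J$. We have
\begin{equation}\label{length}
b\leq K_0|t-t'|+K_0,\qquad |t-t'|/L-C\leq\dF(G_0,G_b)\leq P(b+1).
\end{equation}
Thus $\dF(G_0,G_b)\geq2\kappa b$ if $b\geq C$, where $\kappa=1/(4K_0L)$. Divide $[0,b]$
into intervals of length $N'$ and a shorter remainder. None of them moves the shadow by
more than $P(N'+1)$, so at least $b/C-1$ of them satisfy the hypothesis of
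Lemma~\ref{progresstight}. Consequently there are uniform constants $\delta>0$ and $B$
such that for $b\geq C$, there are $m\geq\delta b$ times $s_1<\dots<s_m$ which are
$B$-tight and at least $D$ apart.

\emph{Recurrence.} Let $Y_0,Y_1,\dots$ be the points of $\sigma$ at unit time intervals,
followed by its endpoint. For a number $R$ to be chosen below, call an index $j$
\emph{near} if $d_L(Y_j,\gamma(t))\leq R$ for some $t$. The first and the last index are
near. It suffices to bound $q-p$ for consecutive near indices $p<q$. Indeed, the
$d_L$-distance from any point of $\sigma$ to $\gamma$ is then bounded, and (C) turns
this into a bound for $d$.

So let $p,q$ be such indices, with $q-p\geq2$. Let $t,t'$ be corresponding parameters,
and take the folding path from $\gamma(t)$ to $\gamma(t')$. By (C), the trees $Y_p,Y_q$
are within $d$-distance $C(R)$ of $\gamma(t),\gamma(t')$. Hence \eqref{sigma} and
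\eqref{length} give
\[
|t-t'|\leq Cb+C,\qquad q-p\leq Cb+C(R),
\]
where $C$ does not depend on $R$. It remains to bound $b$.

Apply Corollary~\ref{recur} to $Y_{p+1},\dots,Y_{q-1}$, and also to the points of
$\gamma$ at unit time intervals from $t$ to $t'$. Both sequences have steps of size at
most $2K$. Together they have at most $Cb/r+C(R)$ exceptional indices. Fix $r$,
independently of $R$, so that $C/r\leq\delta/2$. If $b>C(R)$, then some $i$ is
exceptional for neither sequence. This means that
\[
d_L(Y_j,G_{s_i})\leq2Kr+C\quad\text{and}\quad d_L(\gamma(t''),G_{s_i})\leq2Kr+C
\]
for some $t''$ and some $j$ with $p<j<q$. Since $G_{s_i}$ is $1/B$-thick, (C) yields
$d_L(Y_j,\gamma(t''))\leq R_0$ for a constant $R_0$ independent of $R$. If we choose
$R=R_0$, then $j$ is near, which is a contradiction. Thus $b\leq C(R_0)$.
\end{proof}

\section{Convex cocompact subgroups}\label{groups}

In this final section we derive Theorem~\ref{cc}. Fix a word metric on $\Gamma$.
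Constants may depend on $\Gamma$ and $T$. By (D), the points $\Upsilon(gT)$ and
$g\Upsilon(T)$ are at bounded distance.

\begin{proof}[Proof of the equivalence in Theorem \ref{cc}]
Assume (2). The given coarse geodesics are uniformly thick, so Theorem~\ref{main} gives
$d(gT,hT)\leq C\dF(gT,hT)+C$. Following such a coarse geodesic by nearby orbit points,
we obtain a chain from $gT$ to $hT$ in $\Gamma T$ with at most $d(gT,hT)+C$ steps of
bounded size. The action on Outer space is proper, so the word distance from $g$ to $h$
is at most $Cd(gT,hT)+C$. This proves (1).

Assume (1). By (P1), the word metric, $d$ and $\dF$ are all comparable on $\Gamma T$ up
to multiplicative and additive constants. By Theorem~\ref{main}, the images
$\gamma:[0,k]\to\Gamma T$ of word geodesics are uniformly strongly Morse. So a
$d_L$-geodesic from $\gamma(s)$ to $\gamma(u)$ stays near the subpath of $\gamma$
between these points. It is thick, so by (C) it moves in bounded steps for $d$.
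Therefore it passes near every point of this subpath. Hence
\begin{equation}\label{additive}
d_L(\gamma(s),\gamma(t))+d_L(\gamma(t),\gamma(u))\leq d_L(\gamma(s),\gamma(u))+C
\end{equation}
whenever $t$ lies between $s$ and $u$, in either order.

Put $\rho(t)=d(\gamma(0),\gamma(t))$. By \eqref{additive}, $d(\gamma(s),\gamma(u))$
differs from $|\rho(u)-\rho(s)|$ by at most $C$. As $\rho$ has bounded jumps, for each
$x\in[0,\rho(k)]$ we can choose $t(x)$ with $|\rho(t(x))-x|\leq C$, matching the
endpoints. Then $x\mapsto\gamma(t(x))$ is a uniform coarse geodesic in $\Gamma T$. Its
shadow is a uniform quasi-geodesic, so it is uniformly strongly Morse by
Theorem~\ref{main}.
\end{proof}

From now on let $\Gamma$ be convex cocompact. It is hyperbolic because $\FF$ is
\cite{BF14}. For a function $f$ on $F_n$ and for $h\in\Gamma$ put
\[
\|f\|=\sup_{\alpha\neq1}\frac{|f(\alpha)|}{\ell_T(\alpha)},\qquad
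f_h=\frac{\ell_{hT}}{\|\ell_{hT}\|}=\frac{\ell_{hT}}{\Lip(T,hT)}.
\]

\begin{lemma}\label{cauchy}
$\|f_h-f_{h'}\|\to0$ as the Gromov product $(h|h')_1$ in $\Gamma$ tends to infinity.
\end{lemma}

\begin{proof}
Let $(G_u)$ be the folding path from $T$ to $Z=hT$, and put $Y=h'T$. The path stays near
$\Gamma T$. So it is uniformly thick, $d(T,G_0)\leq C$, and its shadow is a uniform
quasi-geodesic. Fix a large integer $k$. If $(h|h')_1$ is large enough, then for some
$w\geq k^2$ the tree $G_w$ is uniformly near the image of a word geodesic from $1$ to
$h'$. By \eqref{additive}, the nondecreasing function $\Phi(u)=\Lip(G_u,Y)$ satisfies
$\Phi(w)\leq C\Phi(0)$. Hence there are $u\geq0$ and $v=u+k\leq w$ with
$\Phi(u)\geq(1-C/k)\Phi(v)$.

Rescale $Y$ so that $\Phi(v)=1$, and let $\phi:G_v\to Y$ be a $1$-Lipschitz map as in
(A). The \emph{loss} of a segment $[x,y]\subset G_v$ is
$\dist(x,y)-\dist(\phi x,\phi y)$. It does not increase on passing to a subsegment. A
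witness $\beta$ for $(G_u,Y)$ satisfies
\[
2e^{-u}\geq\ell_{G_u}(\beta)\geq\ell_{G_v}(\beta)\geq\ell_Y(\beta)
\geq(1-C/k)\ell_{G_u}(\beta)\geq e^{-u}/C.
\]
So a period of its axis in $G_v$ has loss at most $Ce^{-u}/k$. Since $\beta$ crosses at
most $6n$ edges of $G_u/F_n$, tightening shows that some period contains the isometric
image of a segment $I\subset G_u$ of length $e^{-u}/C$.

Choose $u\leq s\leq u'\leq u+C$ so that $I$ has length at least $5e^{-s}$ and $G_s$ fills
$G_{u'}$. This is possible by (P2), and $u'\leq v$ if $k$ is large. By
Lemma~\ref{whitehead}, the image of $I$ crosses every nonseparating edge of $G_{u'}/F_n$,
and therefore every edge. Thus the image in $G_v$ of \emph{each} edge of $G_{u'}$ has
loss at most $Ce^{-u}/k$.

Now let $\alpha\neq1$. By \eqref{edges} and tightening, its axis in $G_v$ consists of at
most $Ce^u\ell_T(\alpha)$ pieces per period, each contained in the image of an edge of
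$G_{u'}$. By (B), concatenating two segments along the axis adds at most $2e^{-v}$ to the
sum of their losses. Summing over many periods, we obtain
\[
0\leq\ell_{G_v}(\alpha)-\ell_Y(\alpha)
\leq Ce^u\ell_T(\alpha)\big(e^{-u}/k+e^{-v}\big)\leq\frac Ck\,\ell_T(\alpha).
\]
The same estimate holds with $Z$ in place of $Y$, since the pieces map isometrically to
$Z$. So $\|\ell_Y-\ell_Z\|\leq C/k$. As $\|\ell_Z\|=\Lip(T,Z)\geq1/C$, it follows that
$\|f_h-f_{h'}\|\leq C/k$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{cc}]
By Lemma~\ref{cauchy}, the map $h\mapsto f_h$ extends continuously to
$\Gamma\cup\partial\Gamma$, with values in the functions of norm one. For
$\xi\in\partial\Gamma$, the class $[f_\xi]$ is the limit of $hT$ in
$\overline{{\rm CV}(F_n)}$ as $h\to\xi$. It lies in $\partial{\rm CV}(F_n)$ since the
action on ${\rm CV}(F_n)$ is proper. Thus $\xi\mapsto[f_\xi]$ is a continuous equivariant
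map of $\partial\Gamma$ onto $\Lambda(\Gamma)$. By compactness, it only remains to show
that it is injective.

Let $h\to\xi$ and $h'\to\xi'\neq\xi$, and let $\beta$ be a witness for $(h'T,hT)$. Word
geodesics from $h'$ to $h$ pass at bounded distance from $1$. So \eqref{additive} gives,
with $C=C(\xi,\xi')$,
\[
C\ell_{hT}(\beta)\geq\Lip(T,hT)\Lip(h'T,T)\,\ell_{h'T}(\beta)
\geq\Lip(T,hT)\,\ell_T(\beta).
\]
In other words, $f_h(\beta)\geq\ell_T(\beta)/C$. On the other hand,
$f_{h'}(\beta)\leq2/\Lip(T,h'T)\to0$, while $\ell_T(\beta)$ is bounded away from zero.
Therefore $\|f_\xi-f_{\xi'}\|\geq1/C$. Both functions have norm one, so their projective
classes are distinct.
\end{proof}

\end{document}
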